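\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Excluding a line from $3$-connected gammoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $3$-connected rank-$r$ gammoid with no
$U_{2,\ell+2}$-minor has at most $(\ell+1)r/2$ elements if $\ell$ is odd,
and at most $\ell r/2+1$ elements if $\ell$ is even. These values are
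attained for all $\ell\geq3$ and $r\geq2$, and we determine the extremal
matroids for $\ell\geq7$. We deduce a sharp stability version of the
bound $\ell(r-1)+1$ of Chen and Li for simple gammoids, together with its
cases of equality. All of the results hold for every matroid whose
rank-three minors are gammoids.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Once a rank-two uniform minor is excluded, the size of a simple matroid
is bounded in terms of its rank, and one may ask for the best bound
within a given class. For $\ell\geq2$, Kung \cite{Kun93} showed that
excluding $U_{2,\ell+2}$ leaves at most $(\ell^r-1)/(\ell-1)$ points in
rank $r$, and Geelen and Nelson \cite{GN10} found the exact maximum for
large $r$. For complex-representable matroids the bound is
$(\ell-1)\binom r2+r$. This is due to Geelen, Nelson, and Walsh
\cite{GNW24} in large rank, and to Kroeker and Lund \cite{KL26} in every
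rank.

For gammoids the growth is linear. Boretsky and Walsh
\cite[Theorem~1.2]{BW26} obtained the bound $\ell(r-1)+1$ for positroids,
and showed that only parallel connections of lines attain it in that
class. Chen and Li \cite[Theorem~1.1]{CL26} extended the bound, though not
the description of equality, to all gammoids. A parallel connection of
lines has many $2$-separations. We show that forbidding these separations
halves the bound.

\begin{thm}\label{thm:main}
Let $\ell\geq3$ and $r\geq2$ be integers. If $M$ is a $3$-connected
rank-$r$ gammoid with no $U_{2,\ell+2}$-minor, then
\begin{equation}\label{eq:main-bound}
 |E(M)|\leq
 \begin{cases}
  (\ell+1)r/2&\text{if $\ell$ is odd},\\
  \ell r/2+1&\text{if $\ell$ is even}.
 \end{cases}
\end{equation}
\end{thm}

This yields the following strengthening of the theorem of Chen and Li.
For $m\geq3$, a \emph{tree of $m$-point lines} is a matroid built from
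copies of $U_{2,m}$ by repeated parallel connection.

\begin{cor}\label{cor:stability}
Let $\ell,r\geq2$ be integers, and let $M$ be a simple rank-$r$ gammoid
with no $U_{2,\ell+2}$-minor. Then $|E(M)|\leq\ell(r-1)+1$, with equality
if and only if $M$ is a tree of $(\ell+1)$-point lines. If $M$ has a
$3$-connected minor of rank $s\geq3$, then
\begin{equation}\label{eq:stability}
 |E(M)|\leq\ell(r-1)+1-\lfloor\ell/2\rfloor(s-2).
\end{equation}
\end{cor}

The bounds \eqref{eq:main-bound} and \eqref{eq:stability} are sharp for
every $\ell\geq3$ and all admissible $r$ and $s$, even for transversal
matroids. For a loopless graph $G$, let $B^\circ(G)$ be the matroid on
$V(G)\cup E(G)$ in which $V(G)$ is a basis and each edge is placed freely
on the line through its ends. Let $\cC(r,\ell)$ consist of the graphs
obtained from an $r$-cycle by replacing each edge with
$\lfloor(\ell-1)/2\rfloor$ parallel edges and then, if $\ell$ is even,
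adding one edge between any two distinct vertices. For $r\geq3$ and
$G\in\cC(r,\ell)$, the matroid $B^\circ(G)$ attains \eqref{eq:main-bound}.
When $\ell\geq7$ we can describe all of the extremal matroids.

\begin{thm}\label{thm:extremal}
Let $\ell\geq7$ and $r\geq3$ be integers, and let $M$ be a $3$-connected
rank-$r$ gammoid. Then $M$ has no $U_{2,\ell+2}$-minor and attains
\eqref{eq:main-bound} if and only if
\begin{enumerate}
\item[(a)] $M\cong B^\circ(G)$ for some $G\in\cC(r,\ell)$, or
\item[(b)] $\ell$ is even and $M$ is a quotient of a rank-$(r+1)$ tree of
$(\ell/2+1)$-point lines.
\end{enumerate}
\end{thm}

In particular, the extremal matroid is unique for odd $\ell\geq7$. The
description fails for $\ell\in\{4,5,6\}$, and we do not classify the
extremal matroids for these three values. The case $\ell=3$ of our results
essentially goes back to Oxley \cite{Oxl87}, who showed that the
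$3$-connected ternary gammoids with at least four elements are whirls. To
the best of our recollection, the $3$-connected problem was raised for
positroids, with whirl-like matroids as the expected extremal examples, in
the closing section of \cite{BW26}. We claim no novelty for those
examples.

Our starting point is an inequality of Chen and Li
\cite[Proposition~1.3]{CL26}. Writing $\cL(M)$ for the set of lines of $M$
with at least three elements, they proved that every simple gammoid
satisfies
\begin{equation}\label{eq:excess}
 \sum_{L\in\cL(M)}(|L|-2)\leq|E(M)|-r(M).
\end{equation}
We need their result only in rank three. Call a matroid
\emph{line-sparse} if each of its simple rank-three minors satisfies
\eqref{eq:excess}.

\begin{prop}\label{prop:excess}
Every simple line-sparse matroid satisfies \eqref{eq:excess}.
\end{prop}

We prove Theorem~\ref{thm:main}, Corollary~\ref{cor:stability}, and
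Theorem~\ref{thm:extremal} with ``line-sparse matroid'' in place of
``gammoid''. Gammoids are closed under minors \cite{IP73,Mas72}, so they
are line-sparse. So is every matroid whose rank-three minors are
gammoids, such as the non-representable V\'amos matroid. The matroid
$M(K_4)$ is not line-sparse, but excluding it alone would not suffice:
$AG(2,3)$ has nine elements and no minor isomorphic to $M(K_4)$ or
$U_{2,5}$.

Section~\ref{sec:preliminaries} fixes notation, collects the connectivity
results that we use, and verifies the examples. In
Section~\ref{sec:excess} we prove Proposition~\ref{prop:excess} and
localize it to a set of elements whose contraction preserves
$3$-connectivity. Theorem~\ref{thm:main} and
Corollary~\ref{cor:stability} follow in Section~\ref{sec:main-proof}, and
Theorem~\ref{thm:extremal} is proved in Section~\ref{sec:extremal}.

\section{Definitions and notation}\label{sec:preliminaries}

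Matroids and graphs are finite, and graphs may have parallel edges.
Undefined terms follow Oxley \cite{Oxl11}. We often write $e$ for $\{e\}$.
For $\ell\geq3$, define integers $k\geq1$ and $\eps\in\{0,1\}$ by
\[
 \ell=2k+1+\eps.
\]

\subsection{Matroids}

Put $\nu(M)=|E(M)|-r(M)$. In this notation \eqref{eq:main-bound} reads
\begin{equation}\label{eq:nullity-bound}
 \nu(M)\leq kr+\eps.
\end{equation}
Let $M$ be simple. \emph{Lines} and \emph{planes} are flats of rank two
and three, and the members of $\cL(M)$ are the \emph{long lines}. The
\emph{weight} of a line $L$ is $w(L)=|L|-2$. We write $W(M)$ for the total
weight of the lines of $M$, and $d_M(e)$ for the total weight of the lines
through $e$. The parallel classes of $M/e$ are the sets $L\setminus e$
with $L$ a line through $e$. Hence, as in \cite[Lemma~4.1]{CL26},
\begin{equation}\label{eq:loss}
 \nu(\si(M/e))=\nu(M)-d_M(e).
\end{equation}
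A line $L$ of $M$ \emph{projects onto} a line $K$ of $\si(M/C)$ if $L$ has
rank two in $M/C$ and spans $K$ there. A matroid $M$ is a \emph{quotient}
of a matroid $T$ on the same ground set if every flat of $M$ is a flat of
$T$. Quotients are preserved by deleting or contracting the same set in
both matroids, and a quotient of $T$ of rank $r(T)$ equals $T$.

\subsection{Connectivity}

Let $E=E(M)$. The function
$\lambda(X)=r_M(X)+r_M(E\setminus X)-r(M)$ is submodular, and
$\lambda(\cl_M(X))\leq\lambda(X)$. A \emph{cover} of $M$ is a pair $(A,B)$
of proper flats with union $E$, and its \emph{order} is
$r_M(A)+r_M(B)-r(M)$. The order is at least $r_M(A\cap B)$. If $M$ is
simple, then each long line lies in $A$ or in $B$.

When $r(M)\geq2$, the matroid $\si(M)$ is $3$-connected if and only if
every cover of $M$ has order at least two. In particular, a simple matroid
with a spanning $3$-connected restriction is $3$-connected.

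Now let $M$ be $3$-connected of rank at least three. A \emph{split} is a
cover of order two. For a split $(A,B)$, both flats have rank at least
three, and
\begin{equation}\label{eq:split}
 A=\cl_M(E\setminus B),\qquad B=\cl_M(E\setminus A),
\end{equation}
since otherwise there would be a cover of smaller order. An element $e$ is
\emph{contractible} if $\si(M/e)$ is $3$-connected. Equivalently, there is
no split $(A,B)$ with $e\in A\cap B$. Thus every element is contractible
when $r(M)=3$.

\begin{lem}\label{lem:known}
Let $M$ be a $3$-connected matroid of rank at least three.
\begin{enumerate}
\item[(i)] $M$ has a contractible element.
\item[(ii)] A triad that meets no triangle contains a contractible element.
\item[(iii)] Let $K$ be a long line, and let $S\subseteq E(M)$ with
$|S|\geq2$. There is a set $C\subseteq E(M)\setminus(S\cup K)$ such that
$(M/C)|S=M|S$, $(M/C)|K=M|K$, and $S$ spans $K$ in $M/C$.
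\end{enumerate}
\end{lem}

Part (i) is due to Cunningham \cite{Cun81} and Seymour \cite{Sey80}, and
(ii) follows from the dual of Tutte's Triangle Lemma
\cite[Section~8.7]{Oxl11}. Part (iii) is trivial if $|K\cap S|\geq2$.
Otherwise it is Tutte's Linking Theorem, in the form that preserves both
restrictions \cite[Section~8.5]{Oxl11}, applied to $S$ and $K\setminus S$.

A \emph{cycle of lines} in a simple matroid consists of distinct long
lines $K_1,\ldots,K_s$, where $s\geq3$, and distinct \emph{corners}
$b_i\in K_i\cap K_{i+1}$, with indices modulo $s$. The corners span the
union of the lines.

\begin{lem}\label{lem:cycle}
Let $U$ be the union of a cycle of lines in a simple matroid $M$. If $A$
and $B$ are flats with $U\subseteq A\cup B$, and neither contains $U$, then
$A\cap B$ contains two corners. Consequently, $M|U$ is $3$-connected.
\end{lem}

\begin{proof}
Assign each $K_i$ to one of $A$ and $B$ that contains it. Both flats are
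used, so the assignment changes at two or more corners.
\end{proof}

\subsection{The examples}\label{subsec:examples}

The matroid $B^\circ(G)$ is the bicircular matroid of the graph obtained
by adding a loop at each vertex of $G$, so it is transversal. It is
simple, and each of its long lines consists of two adjacent vertices and
the edges joining them. Up to simplification, contracting a vertex $v$
gives $B^\circ(G-v)$, and contracting an edge $e$ gives $B^\circ(G/e)$,
where the loops of $G/e$ are discarded.

\begin{lem}\label{lem:examples}
Let $\ell,r\geq3$ and $G\in\cC(r,\ell)$. Then $B^\circ(G)$ is
$3$-connected, has nullity $kr+\eps$, and has no $U_{2,\ell+2}$-minor.
Every edge joining consecutive vertices of the cycle is contractible.
\end{lem}

\begin{proof}
The nullity is $|E(G)|=kr+\eps$. By Lemma~\ref{lem:cycle}, $B^\circ(H)$ is
$3$-connected whenever $H$ has a Hamilton cycle of length at least three.
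It is also $3$-connected if $H$ consists of two adjacent vertices. This
gives both connectivity assertions.

A simple rank-two minor has at most $t+2$ elements, where $t$ is the
number of edges between some two disjoint vertex sets that induce
connected subgraphs of $G$. If both sets are arcs of the cycle, then
$t\leq2k+\eps$. Otherwise one of them contains both ends of the extra edge
and the other is an arc, so $t\leq2k$. Thus $t+2\leq\ell+1$.
\end{proof}

Together with $U_{2,\ell+1}$, these matroids show that
\eqref{eq:main-bound} is sharp. To attain \eqref{eq:stability}, start with
a graph in $\cC(s,\ell)$ and add $r-s$ new vertices, each joined to one old
vertex by $\ell-1$ parallel edges. Each new vertex amounts to a parallel
connection with $U_{2,\ell+1}$.

Let $T$ be a tree of $m$-point lines. By the \emph{lines of $T$} we always
mean its long lines. If there are $t$ of them, then $T$ has rank $t+1$ and
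$(m-1)t+1$ elements. A set is a flat of $T$ exactly when it contains every
line of $T$ that it meets twice. Every contraction of $T$ simplifies to a
direct sum of coloops and trees of $m$-point lines. Hence a rank-two minor
of $T$ has at most $m$ points, and a rank-three minor has at most $2m-1$.

A \emph{joint} is an element on at least two lines of $T$, and a
\emph{leaf} is a line of $T$ with exactly one joint. If $t\geq2$, then
there are at least two leaves. For a leaf $J$, let $J^\circ$ be its set of
non-joints. A \emph{subtree} is a union of lines of $T$ whose intersection
graph is connected.

\section{The long-line excess bound and its localization}\label{sec:excess}

We first show that weights are superadditive under projection. This gives
Proposition~\ref{prop:excess}, and it limits the weights of lines in a
$3$-connected matroid. We then prove the local estimate on which the
induction rests.

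\begin{lem}\label{lem:merge}
Let $M$ be a simple line-sparse matroid, let $C\subseteq E(M)$, and let $K$
be a line of $\si(M/C)$. The lines of $M$ that project onto $K$ have total
weight at most $w(K)$.
\end{lem}

\begin{proof}
By contracting a basis of $C$ one element at a time, we may assume that
$C=\{e\}$. Let $N$ be the restriction of $M$ to the plane $\cl_M(K\cup e)$.
The lines in question are the lines of $N$ that avoid $e$. By
\eqref{eq:loss}, their total weight is
\[
 W(N)-d_N(e)\leq\nu(N)-d_N(e)=\nu(\si(N/e))=w(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:excess}]
The inequality is clear in rank at most two. In higher rank, take any
element $e$. Lemma~\ref{lem:merge}, induction, and \eqref{eq:loss} give
\[
 W(M)-d_M(e)\leq W(\si(M/e))\leq\nu(\si(M/e))=\nu(M)-d_M(e).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:two-lines}
If $K$ and $L$ are distinct long lines of a $3$-connected line-sparse
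matroid with no $U_{2,\ell+2}$-minor, then $w(K)+w(L)\leq\ell-1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:known}(iii), the two lines project onto the same line of
some contraction. That line has weight at most $\ell-1$, so
Lemma~\ref{lem:merge} applies.
\end{proof}

The next lemma is due to Whittle \cite{Whi99}. We include its short proof.

\begin{lem}\label{lem:cocircuit}
Let $X$ be a rank-three cocircuit of a $3$-connected matroid $M$. If
$x\in X$ lies on at least three lines of the plane $\cl_M(X)$, then $x$ is
contractible.
\end{lem}

\begin{proof}
Suppose that $x\in A\cap B$ for a split $(A,B)$. If $X\subseteq A$, then
\eqref{eq:split} puts $B$ inside the hyperplane $E(M)\setminus X$, which is
impossible. Similarly $X\not\subseteq B$. Thus $\cl_M(X)$ is the union of
two flats of rank at most two that contain $x$, a contradiction.
\end{proof}

Share the weight of each line equally among its elements, so that $x$
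receives
\[
 \sigma(x)=\sum_{L\in\cL(M),\ x\in L}\frac{w(L)}{w(L)+2}.
\]
The function $\varphi(w)=w/(w+2)$ is increasing, concave, and subadditive
for $w\geq0$. So if $x$ lies on at least two long lines and
$d_M(x)\geq D\geq2$, then $\sigma(x)\geq\varphi(1)+\varphi(D-1)$. For such
an element,
\begin{equation}\label{eq:share}
 1-\sigma(x)\leq
 \begin{cases}
  1/3&\text{if }D=2,\\
  1/6&\text{if }D=3,\\
  1/15&\text{if }D=4,\\
  0&\text{if }D\geq5.
 \end{cases}
\end{equation}

The following lemma combines this count with two familiar techniques:
uncrossing an extremal $3$-separation, as in \cite{OSW08}, and compressing
one side of a $3$-separation to a line, as in \cite{BCH26}.

\begin{lem}\label{lem:local}
Let $M$ be a $3$-connected line-sparse matroid of rank at least three, and
let $L_0\in\cL(M)$. Suppose that every contractible element outside $L_0$
lies on at least two long lines. Then there is a set
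$X\subseteq E(M)\setminus L_0$ of rank $\rho\geq3$ such that
\begin{enumerate}
\item[(i)] every element of $X$ is contractible;
\item[(ii)] $M$ has a $3$-connected rank-$\rho$ minor on $X\cup L_0$;
\item[(iii)] $\sum_{x\in X}(1-\sigma(x))\geq\rho-4/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $E=E(M)$ and $r=r(M)$. Among the proper flats $Y\supseteq L_0$ with
$\lambda(Y)\leq2$, choose one of maximum rank; $L_0$ itself is a candidate.
Put $X=E\setminus Y$ and $\rho=r_M(X)$. By $3$-connectivity $\lambda(Y)=2$,
so $\rho=r+2-r_M(Y)\geq3$. A long line that meets $X$ has at most one
element in $Y$, and therefore lies in $\cl_M(X)$.

(i) Suppose that $x\in X\cap A\cap B$ for a split $(A,B)$, where
$L_0\subseteq A$.

Assume first that $\rho\geq4$. Consider a set $S$ with $\lambda(S)\leq2$,
$|S\cap Y|\geq2$, and $x\in\cl_M(S)$. Since $\lambda(S\cap Y)\geq2$,
submodularity gives $\lambda(S\cup Y)\leq2$. By the choice of $Y$, the set
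$S\cup Y$ is spanning, and so
\[
 r_M(X\setminus S)=\lambda(S\cup Y)\leq2.
\]
By \eqref{eq:split}, this applies to $S=A\setminus x$. Hence
$(X\setminus A)\cup x$ has rank at most two. The choice of $Y$ also gives
$r_M(A)\leq r_M(Y)$, so $r_M(E\setminus A)\geq\rho\geq4$. It follows that
$E\setminus A$ has at least two elements in $Y$. We may therefore take
$S=E\setminus A$, and obtain $r_M(X\cap A)\leq2$. Now $X$ is the union of
two sets of rank at most two that share $x$, contrary to $\rho\geq4$.

Thus $\rho=3$, and $X$ is a cocircuit. By Lemma~\ref{lem:cocircuit},
$\cl_M(X)$ is the union of two lines through $x$. Each element of
$X\setminus x$ is then on at most one long line. If one of the two lines is
long, then an element of $X$ outside it is contractible by
Lemma~\ref{lem:cocircuit}. If neither is long, then $X$ is a triad meeting
no triangle, and it contains a contractible element by
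Lemma~\ref{lem:known}(ii). Both outcomes contradict the hypothesis.

(ii) Apply Lemma~\ref{lem:known}(iii) to $X$ and $L_0$, obtaining
$C\subseteq Y\setminus L_0$, and put $N=(M/C)|(X\cup L_0)$. Then
$r(N)=\rho$, and $N$ is simple because $\cl_M(C\cup L_0)\subseteq Y$.
Suppose that $N$ has a cover $(A,B)$ of order at most one, with
$L_0\subseteq A$. The sets $A'=Y\cup A$ and $B'=X\setminus A$ partition
$E$. Since $N|X=M|X$ and $C\cup L_0\subseteq Y$, we have
\[
 r_M(B')\leq r_N(B)<r,\qquad r_M(A')\leq r_M(Y)+r_N(A)-2<r.
\]
These ranks sum to at most $r_M(Y)+\rho-1=r+1$. So $M$ has a cover of order
at most one, a contradiction.

(iii) Let $\cK$ be the set of long lines meeting $X$, let $Z$ be the set of
elements of $Y$ on these lines, and put $t=|Z|$. As
$Z\subseteq Y\cap\cl_M(X)$, we have $r_M(Z)\leq2$. The rank-$\rho$ matroid
$M|(X\cup Z)$ contains all the lines in $\cK$, and if $t\geq3$ it has the
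further long line $Z$. Each element of $Z$ receives at least $1/3$ from the
lines in $\cK$. Hence Proposition~\ref{prop:excess} gives
\[
 \sum_{x\in X}\sigma(x)+\frac t3\leq\sum_{L\in\cK}w(L)
 \leq|X|+\min\{t,2\}-\rho.
\]
The result follows because $\min\{t,2\}-t/3\leq4/3$.
\end{proof}

\section{Proof of the excluded-line bounds}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be a line-sparse counterexample to \eqref{eq:nullity-bound} of
minimum rank $r$. In rank two the bound says that $|E(M)|\leq\ell+1$, so
$r\geq3$. For every contractible element $e$, minimality and
\eqref{eq:loss} give
\begin{equation}\label{eq:minimal}
 kr+\eps+1\leq\nu(M)\leq k(r-1)+\eps+d_M(e).
\end{equation}
Thus $d_M(e)\geq k+1$. By Lemma~\ref{lem:known}(i), $M$ has a long line.
Let $L_0$ be a longest one. By Lemma~\ref{lem:two-lines}, every other line
has weight at most $k$. Each contractible element outside $L_0$ is
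therefore on at least two long lines. Take $X$ and $\rho$ from
Lemma~\ref{lem:local}.

Every $x\in X$ has $\sigma(x)\geq d_M(x)/(k+2)$, and some $x\in X$ has
$\sigma(x)<1$. This element has $d_M(x)=k+1$, so \eqref{eq:minimal} gives
$|E(M)|=(k+1)r+\eps+1$. Using this equality if $\rho=r$, and
Lemma~\ref{lem:local}(ii) with minimality if $\rho<r$, we obtain
\begin{equation}\label{eq:size-X}
 |X|+|L_0|\leq(k+1)\rho+2,
\end{equation}
with equality only if $\rho=r$ and $\eps=1$. In particular,
$|X|\leq(k+1)\rho-1$.

Now combine Lemma~\ref{lem:local}(iii) with \eqref{eq:share}, taking
$D=k+1$. For $k\geq4$ the contradiction is immediate. For $k=3$ we get
$15\rho-20\leq|X|\leq4\rho-1$, and for $k=2$ we get
$6\rho-8\leq|X|\leq3\rho-1$. Both are impossible since $\rho\geq3$.

For $k=1$ we get $3\rho-4\leq|X|\leq2\rho-1$. Then $\rho=3$, $|L_0|=3$, and
equality holds in \eqref{eq:size-X}. So $M$ has rank three and eight
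elements, and all its long lines are triangles. Every element is
contractible, and hence lies in at least two triangles. This gives
$W(M)\geq16/3>5=\nu(M)$, a final contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stability}]
Put $\delta(M)=\ell(r(M)-1)+1-|E(M)|$. A tree of $(\ell+1)$-point lines has
$\delta=0$, as does a simple matroid of rank one. We prove the remaining
assertions by induction on $r$. They are clear for $r=2$, so let $r\geq3$.

Suppose that $M$ is $3$-connected. Then $\ell\geq3$, since a $3$-connected
binary matroid of rank at least three has an $M(K_4)$-minor.
Theorem~\ref{thm:main} gives $\delta(M)\geq\lfloor\ell/2\rfloor(r-2)>0$,
which implies all the assertions.

Otherwise there are simple matroids $M_1$ and $M_2$ of smaller rank,
isomorphic to minors of $M$, such that $M$ is their direct sum, their
$2$-sum, or their parallel connection; see \cite[Section~8.3]{Oxl11}. In
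the last two cases both have rank at least two. The difference
$\delta(M)-\delta(M_1)-\delta(M_2)$ is $\ell-1$, $1$, or $0$, respectively.
Hence $\delta(M)\geq0$, and equality forces $M$ to be a parallel connection
of two trees of $(\ell+1)$-point lines. Finally, a $3$-connected minor of
$M$ of rank $s\geq3$ is isomorphic to a minor of some $M_i$, and then
$\delta(M)\geq\delta(M_i)\geq\lfloor\ell/2\rfloor(s-2)$.
\end{proof}

\section{The extremal matroids}\label{sec:extremal}

Until the closing examples we assume that $\ell\geq7$, so $k\geq3$. A
matroid $M$ of rank $r\geq3$ is \emph{extremal} if it is $3$-connected and
line-sparse, has no $U_{2,\ell+2}$-minor, and has $\nu(M)=kr+\eps$. A line
is \emph{heavy} if its weight is at least $k$. An element is \emph{good} if
it is contractible and lies on exactly one long line.

Let $M$ be extremal. By Theorem~\ref{thm:main} and \eqref{eq:loss},
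\begin{equation}\label{eq:degree}
 d_M(e)\geq k\qquad\text{for every contractible element }e.
\end{equation}
If equality holds and $r\geq4$, then $\si(M/e)$ is extremal. Also
$W(M)\leq kr+\eps$, so $M$ has at most $r$ heavy lines. After two
preliminary lemmas, we determine $M$ when it has exactly $r$ heavy lines.
We then show that this is always the case.

\begin{lem}\label{lem:good}
An extremal matroid has two heavy lines, one of which has weight exactly
$k$ and contains a good element. None of its lines has weight greater than
$k+\eps$.
\end{lem}

\begin{proof}
By \eqref{eq:degree} and Lemma~\ref{lem:known}(i), there is a long line.
Let $L_0$ be a longest one, and suppose that no element outside $L_0$ is
good. Then Lemma~\ref{lem:local} applies. If $|L_0|=3$, then
$\sigma(x)=d_M(x)/3\geq1$ for all $x\in X$, contrary to part (iii) of that
lemma. So $|L_0|\geq4$, and part (ii) and Theorem~\ref{thm:main} give
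$|X|\leq(k+1)\rho-3$. Now use \eqref{eq:share} with $D=k$. Part (iii) fails
at once if $k\geq5$. It requires $15\rho-20\leq5\rho-3$ if $k=4$, and
$6\rho-8\leq4\rho-3$ if $k=3$. Both are false for $\rho\geq3$.

Thus some good element lies outside $L_0$. Its long line $L$ is heavy by
\eqref{eq:degree}. Since $k\leq w(L)\leq w(L_0)$,
Lemma~\ref{lem:two-lines} gives $w(L)=k$ and $w(L_0)\leq k+\eps$.
\end{proof}

\begin{lem}\label{lem:budget}
Let $\eta\in\{0,1\}$, and let $\cK$ be a set of long lines of a simple
matroid, of total weight at most $k+\eta$. Suppose that there are $2+\eta$
elements, each lying on members of $\cK$ of total weight at least $k$. Then
$\cK$ contains a heavy line.
\end{lem}

\begin{proof}
The line $K$ through two of the elements belongs to $\cK$ and has weight at
least $2k-(k+\eta)$. If $K$ is not heavy, then $\eta=1$ and
$w(K)=k-1\geq2$. The members avoiding the third element have total weight
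at most one, so $K$ contains that element too. Each of the three elements
lies on a further member, and these members are distinct. The total weight
is then at least $k+2$, a contradiction.
\end{proof}

\begin{lem}\label{lem:structure}
Let $M$ be an extremal rank-$r$ matroid with $r$ heavy lines. Then either
$M\cong B^\circ(G)$ for some $G\in\cC(r,\ell)$, or $\eps=1$ and $M$ is a
quotient of a tree $T$ of $(k+2)$-point lines whose lines are the heavy
lines of $M$.
\end{lem}

\begin{proof}
Suppose first that there is no cycle of heavy lines. The incidence graph
between the heavy lines and their elements is then a forest, say with $c$
components. Summing over the heavy lines $K$, their union has size
\[
 \sum_K(|K|-1)+c\geq(k+1)r+c.
\]
Hence $c=\eps=1$, each heavy line has $k+2$ elements, and these lines cover
$E(M)$. Let $T$ be their iterated parallel connection. A flat of $M$
contains every heavy line that it meets twice, so it is a flat of $T$.

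Now let $U$ be the union of a cycle of $s$ heavy lines. Suppose that some
heavy line $K$ is not in the cycle. Apply Lemma~\ref{lem:known}(iii) to $U$
and $K$, and put $N=\si((M/C)|(U\cup K))$. By Lemma~\ref{lem:cycle}, $N$ is
$3$-connected, and its rank is at most $s$. Lemma~\ref{lem:merge}, applied
to $M|(U\cup K\cup C)$, gives $\nu(N)\geq W(N)\geq k(s+1)$. This
contradicts Theorem~\ref{thm:main}.

So every cycle of heavy lines has length $r$. It follows that each corner
lies on two heavy lines and every other element of $U$ lies on one. Thus
$|U|\geq(k+1)r$, and at most one element lies outside $U$. As $M$ has no
coloops, $U$ is spanning and the corners form a basis. An element
$x\notin U$ has $d_M(x)\leq\eps<k$, so it is not contractible. Then
$x\in A\cap B$ for some split $(A,B)$, and by Lemma~\ref{lem:cycle} it is
collinear with two corners.

We have shown that $M$ is a frame matroid with the corners as its frame,
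and that the other elements are the edges of a graph $G\in\cC(r,\ell)$ on
the corners. Such a matroid is determined by the cycles of $G$ that are
circuits \cite{Zas94}. No $2$-cycle is a circuit, as $M$ is simple. If a
longer cycle were a circuit, then its edges and vertices would form a
wheel, and $M$ would have an $M(K_4)$-minor. So no cycle is a circuit, and
$M=B^\circ(G)$.
\end{proof}

\begin{lem}\label{lem:tree}
Let $M$ and $T$ be as in the second outcome of Lemma~\ref{lem:structure}.
\begin{enumerate}
\item[(i)] If $Z\cap J^\circ=\varnothing$ for some leaf $J$, then
$r_M(Z)=r_T(Z)$.
\item[(ii)] Every non-contractible non-joint lies on a leaf.
\item[(iii)] On each line of $T$, at most one non-joint is not good.
\end{enumerate}
\end{lem}

\begin{proof}
The set $E(M)\setminus J^\circ$ spans $M$, since otherwise its closure and
$J$ would form a cover of order at most one. So $M\setminus J^\circ$ is a
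quotient of $T\setminus J^\circ$ of the same rank $r$. This proves (i).

Let $f$ be a non-contractible non-joint on a line $K$ of $T$. Take a split
$(A,B)$ with $K\subseteq A$ and $f\in B$. Let $A_0$ be the union of the
lines of $T$ contained in $A$, and let $B_0$ be the union of the others. By
\eqref{eq:split}, $A=\cl_M(A_0)$ and $B=\cl_M(B_0)$. The set $A_0\cap B_0$
is nonempty, consists of joints, and lies in $A\cap B$.

Suppose that $|A_0\cap B_0|\geq2$. Any two of its elements are collinear
with $f$ in $M$, hence in $T$ by (i). So $A_0\cap B_0\subseteq K$. Then
$A_0$ and $B_0\cup K$ are subtrees with intersection $K$, and they span $A$
and $B$. Each has rank at least three, so each contains a leaf $J\neq K$,
and $J^\circ$ avoids the other subtree. By (i),
\[
 r_M(A)+r_M(B)=r_T(A_0)+r_T(B_0\cup K)=r+3,
\]
a contradiction.

Thus $A_0$ and $B_0$ are subtrees meeting in a single joint $q$. The set
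$B_0$ is a flat of $T$ that avoids $f$, but it spans $f$ in $M$. By (i),
$B_0\cup f$ meets $J^\circ$ for every leaf $J$, so $A_0$ contains no leaf
other than $K$. Therefore $K$ is a leaf, which proves (ii), and $A_0$ is a
path of lines from $K$ to $q$. This path has at least two lines, so the
joint of $K$ is not in $B_0$, and by (i) it is not in $B$. Hence
$K\cap B=\{f\}$.

A second non-contractible non-joint of $K$ would give another such path.
The two paths are nested, so one of the two corresponding flats $B$ would
contain both non-joints, which we have just excluded. Thus $K$ has at most
one non-contractible non-joint.

Since $W(M)\leq kr+1$, at most one long line $\Delta$ of $M$ is not a line
of $T$, and $\Delta$ is a triangle. To prove (iii), it remains to rule out
that $f$ is as above while $\Delta$ meets $K$ in an element $f'\neq f$. In
that case $f'\notin B$, so $\Delta\subseteq A$. As $\Delta$ is independent
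in $T$, part (i) shows that it contains a non-joint $u$ of a leaf in $B_0$.
Now $f,q,u\in A\cap B$ lie on a long line through $f$. This line is neither
$K$ nor $\Delta$, a contradiction.
\end{proof}

\begin{lem}\label{lem:lift}
Every extremal rank-$r$ matroid $M$ has $r$ heavy lines.
\end{lem}

\begin{proof}
We induct on $r$. By Lemma~\ref{lem:good}, there is a line $L$ of weight
$k$ containing a good element $e$, and there is another heavy line $L_0$.

Let $r=3$, and put $\eta=k+\eps-w(L_0)\in\{0,1\}$. The lines other than $L$
and $L_0$ have total weight at most $k+\eta$. At least
$k-1+\eta\geq2+\eta$ elements lie outside $L\cup L_0$, and all are
contractible. By \eqref{eq:degree} and Lemma~\ref{lem:budget}, there is a
third heavy line.

Let $r\geq4$. The matroid $M'=\si(M/e)$ is extremal, so it has $r-1$ heavy
lines. Write its ground set as $(E(M)\setminus L)\cup p$, where $p$
represents $L\setminus e$. For a line $K$ of $M'$, put
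$P_K=\cl_M(K\cup e)$. Every long line of $M$ other than $L$ projects onto a
long line of $M'$. Those projecting onto $K$ are the long lines in $P_K$
other than $L$, and their total weight is at most $w(K)$. Say that $K$
\emph{lifts} if one of them is heavy. It suffices to show that every heavy
line of $M'$ lifts.

\medskip\noindent\emph{Claim 1. If $f\neq p$ is contractible in $M'$ but
not in $M$, then the line $K$ of $M'$ through $p$ and $f$ is long. If $K$
is heavy, then it lifts.}

Take a split $(A,B)$ of $M$ with $f\in A\cap B$ and $L\subseteq A$. As $e$
is contractible, $e\notin B$. In $M/e$ the ranks of $A\setminus e$ and $B$
sum to $r(M')+2$. Since $f$ is contractible in $M'$, the set $B$ spans
$M/e$. So $B$ is a hyperplane of $M$, and $A$ is the plane $P_K$. The
cocircuit $X=E(M)\setminus B$ spans $A$, so $j=|X\setminus L|$ is positive.
As $f\notin X$, the line $K$ is long.

Suppose that $w(K)=k+\eta$, where $\eta\in\{0,1\}$. The flat $A\cap B$ has
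rank at most two and has $k+\eta+1-j\geq4+\eta-j$ elements outside $L$. If
$j<2+\eta$, it is therefore a long line of weight at least $2+\eta-j$. The
long lines meeting $X\setminus L$ lie in $P_K$ and differ from $L$ and from
$A\cap B$. Hence their total weight is at most $k+\min\{\eta,j-2\}$. The
$j$ elements of $X\setminus L$ are contractible by
Lemma~\ref{lem:cocircuit}. So \eqref{eq:degree} forces $j\geq2$, and
Lemma~\ref{lem:budget} shows that $K$ lifts.

\medskip\noindent\emph{Claim 2. A heavy line $K$ of $M'$ lifts if at least
$2+w(K)-k$ elements of $K\setminus p$ are good in $M'$.}

If one of these elements is not contractible in $M$, then the long line in
Claim~1 must be $K$, and $K$ lifts. Otherwise they all satisfy
\eqref{eq:degree}, and all their long lines in $M$ project onto $K$. Then
Lemma~\ref{lem:budget} applies.

\medskip
Apply Lemma~\ref{lem:structure} to $M'$. If $M'\cong B^\circ(G)$, then by
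Lemma~\ref{lem:examples} each heavy line $K$ has $w(K)$ good elements.
Since $w(K)-1\geq2+w(K)-k$, it lifts. We may therefore assume that $\eps=1$
and that $M'$ is a quotient of a tree $T$ as in Lemma~\ref{lem:tree}. Each
leaf has at least $k$ good elements, so it lifts by Claim~2.

\medskip\noindent\emph{Claim 3. Let $J$ be a leaf avoiding $p$, and let
$f\in J$ be good in $M'$. Then $J$ is a line of $M$, the element $f$ is good
in $M$, and $\si(M/f)$ is extremal with $r-1$ heavy lines.}

As $J$ lifts and $P_J=J\cup e$, the set $J$ is a line of $M$. It is the only
long line of $M$ through $f$, since any such line projects onto $J$. The
line of $M'$ through $p$ and $f$ is not long, so $f$ is contractible in $M$
by Claim~1. The last assertion follows by induction.

\medskip
Now let $K$ be a line of $T$ that is not a leaf. Branches at two different
joints of $K$ are disjoint, so some leaf avoids $p$.

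\medskip\noindent\emph{Case 1: $T$ has at least three leaves.}
Then $r\geq5$. Take $J$ and $f$ as in Claim~3, and put $M''=\si(M/f)$. The
matroid $N=\si(M''/e)\cong\si(M'/f)$ is extremal, so it has $r-2$ heavy
lines, one of which is spanned by $K$. By \eqref{eq:loss} we have
$d_{M''}(e)=k$, so at least $r-2$ heavy lines of $M''$ avoid $e$. By
Lemmas~\ref{lem:merge} and~\ref{lem:good}, they project onto distinct heavy
lines of $N$. Hence the plane of $M''$ spanned by $P_K$ contains a heavy
line avoiding $e$.

For any element $u$ of $M'$, the set $K\cup\{f,u\}$ contains non-joints of
at most two leaves. Lemma~\ref{lem:tree}(i) therefore gives
$\cl_{M'}(K\cup f)=\cl_T(K\cup f)$. This flat is $K\cup J$ if $J$ meets $K$,
and is $K\cup f$ otherwise. In either case, each element spanned by $P_K$ in
$M/f$ belongs to $P_K$ or is parallel to an element of $P_K$. The above
plane of $M''$ is thus a copy of $M|P_K$, and $K$ lifts.

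\medskip\noindent\emph{Case 2: $T$ has exactly two leaves, $J_1$ and $J_2$.}
Then the lines of $T$ form a path, and $K$ has $k$ non-joints. Suppose that
$K$ does not lift. By Claim~2 and Lemma~\ref{lem:tree}(iii), we have $k=3$,
and the non-joints of $K$ are $p$, $f_1$, and $f_2$, with $f_1$ good in
$M'$. No other line of $T$ contains $p$, so all the others lift. Thus $M$
has exactly $r-1$ heavy lines, none of which contains $f_1$ or $f_2$, and
its other lines have total weight at most four.

By Lemma~\ref{lem:tree}(ii) and Claim~1, both $f_1$ and $f_2$ are
contractible in $M$, so $d_M(f_i)\geq3$. It follows that the long lines of
$M$ that are not heavy are a line $K_0$ of weight two through $f_1$ and
$f_2$, a triangle $\Delta_1$ through $f_1$, and a triangle $\Delta_2$
through $f_2$. In particular, $W(M)=\nu(M)$. Since $f_1$ is good in $M'$,
we have $\cl_M(K_0\cup\Delta_1)=P_K$. Let $\Pi$ be the plane
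$\cl_M(K_0\cup\Delta_2)$.

Let $f\in J_1\cup J_2$ be good in $M'$. Then
$W(\si(M/f))\leq W(M)-d_M(f)$, so Lemma~\ref{lem:merge} holds with equality
for every line of $\si(M/f)$. By Claim~3, this matroid has $r-1$ heavy
lines, while only $r-2$ heavy lines of $M$ avoid $f$. Hence $K_0$ and some
$\Delta_i$ project onto the same line, which means that
$f\in\cl_M(K_0\cup\Delta_i)$. As $f\notin P_K$, we have $f\in\Pi$.

Each leaf has at least three such elements $f$, so
$J_1\cup J_2\subseteq\Pi$. Therefore $r_{M'}(K\cup J_i)\leq3$ for $i=1,2$,
and by Lemma~\ref{lem:tree}(i) both leaves meet $K$. The two joints of $K$
thus lie in $\Pi\cap P_K=K_0$, and so $P_K=L\cup K_0$. This leaves no room
for the third long line $\Delta_1$ in $P_K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Necessity follows from Lemmas~\ref{lem:structure} and~\ref{lem:lift}.
Sufficiency in case (a) is Lemma~\ref{lem:examples}. In case (b), let $T$
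be the tree. Then $|E(M)|=|E(T)|=\ell r/2+1$. If $C$ is an independent set
of $M$ of size $r-2$, then $M/C$ is a quotient of the rank-three matroid
$T/C$. By Section~\ref{subsec:examples}, it has at most
$2(\ell/2+1)-1=\ell+1$ points. So $M$ has no $U_{2,\ell+2}$-minor.
\end{proof}

We close with examples showing that Theorem~\ref{thm:extremal} fails for
$\ell\in\{4,5,6\}$. For $\ell=4$, take $B^\circ(K_{2,3})$. It is
$3$-connected of rank five with eleven elements, and it has no
$U_{2,6}$-minor because the bonds of $K_{2,3}$ have at most three edges. It
is not of type (a), since it has no cycle of five lines. It is not of type
(b), since five long lines do not cover it.

For $\ell=5$, take the rank-three matroid whose long lines are the rows and
columns of a $3\times3$ grid. For $\ell=6$, take the ten-element rank-three
matroid with long lines
\[
 \{a_1,a_2,a_3\},\qquad\{h,a_i,b_i\},\qquad\{b_i,c_{i+1},c_{i+2}\}
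 \qquad(i\in\mathbb Z/3\mathbb Z).
\]
In both matroids, any $j\geq2$ long lines cover at least $j+3$ elements,
which here is Mason's criterion \cite{Mas72} for a strict gammoid. Every
element lies in at least two triangles, so there is no
$U_{2,\ell+2}$-minor. Both matroids are $3$-connected and attain
\eqref{eq:main-bound}, but neither has a four-point line, as (a) and (b)
would require.

\end{document}
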